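\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hw}{\mathcal{H}_\omega}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ld}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\BI}{\mathrm{I}}
\newcommand{\BK}{\mathrm{K}}
\renewcommand{\Re}{\operatorname{Re}}
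\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Phase diagram of focusing Gibbs measures in traps]{The complete phase diagram of the radial focusing Gibbs measures in anharmonic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all values of the parameters, whether the Gibbs measure of the focusing nonlinear Schr\"odinger equation with potential $|x|^s$ and a mass cutoff is normalizable, on the line and for radial fields in higher dimensions. For subharmonic potentials and the critical nonlinearity found by Dinh, Rougerie, Tolomeo and Wang, we compute the critical coupling constant. It is independent of the cutoff, which answers a question of these authors. At the critical coupling there is a second phase transition, at an explicit value of the Wick-ordered cutoff. When both parameters are critical, the measure exists if and only if $s<1$. For superharmonic potentials we prove normalizability at the ground state mass, in every dimension. The proofs combine a large chemical potential with a Gaussian tail bound whose exponent has only a polylogarithmic error.
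\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Gibbs measures of the focusing nonlinear Schr\"odinger equation
\[
{\rm i}\partial_t u=\cL u-\al|u|^{p-2}u,\qquad \cL=-\Delta+|x|^s,
\]
on $\R^d$, where $s>0$, $p>2$ and $\al>0$. All functions are radial when $d\ge2$. These measures have the form
\begin{equation}\label{gibbs}
d\rho(u)=\cZ^{-1}\,\ind_{\{|M(u)|\le K\}}\,e^{\frac\al p\|u\|_{L^p}^p}\,d\mu(u).
\end{equation}
Here $K>0$, $\mu$ is the Gaussian measure with formal density $e^{-\frac12\langle\cL u,u\rangle}$, and $M$ is the mass, Wick-ordered if $s\le2$. We ask for which $(d,s,p,\al,K)$ the partition function $\cZ$ is finite.

Put $2^*=\frac{2d}{d-2}$ if $d\ge3$ and $2^*=\infty$ otherwise. For $2<p<2^*$ let $Q$ be the unique positive radial $H^1$ solution of
\begin{equation}\label{Q}
-\Delta Q+Q=Q^{p-1}\quad\text{in }\R^d;
\end{equation}
see \cite{Kw,We}. Our starting point is the following result of Dinh, Rougerie, Tolomeo and Wang.

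\begin{theorem}[\textbf{Anharmonic traps}, {\cite[Theorems 1.3 and 1.4]{DRTW}}]\label{THM:old}
Let $d\ge1$ and $2<p<2^*$.
\begin{itemize}
\item[(i)] Let $1<s<2$ and
\begin{equation}\label{pc}
p_c=2+\frac{4s}{(d-1)s+2}.
\end{equation}
Then $\cZ<\infty$ if $\frac4s<p<p_c$, and $\cZ=\infty$ if $p>p_c$. If $p=p_c$, there is $\al_0(K)\in(0,\infty)$ such that $\cZ<\infty$ for $\al<\al_0(K)$ and $\cZ=\infty$ for $\al>\al_0(K)$.
\item[(ii)] Let $s>2$. Then $\cZ<\infty$ if $p<2+\frac4d$, and $\cZ=\infty$ if $p>2+\frac4d$. If $p=2+\frac4d$, then $\cZ<\infty$ for $\al^{d/2}K<\|Q\|_{L^2}^2$ and $\cZ=\infty$ for $\al^{d/2}K>\|Q\|_{L^2}^2$.
\end{itemize}
\end{theorem}

The number $\al_0(K)$ is defined in \cite{DRTW} as a supremum. Its value is not identified, and \cite[Remark 1.1]{DRTW} asks whether it depends on $K$. The theorem also leaves open the two thresholds $\al=\al_0(K)$ and $\al^{d/2}K=\|Q\|_{L^2}^2$, as well as the ranges $s\le1$ and $p\le\frac4s$. We settle all of these cases.

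\subsection{Known results and motivation}

Focusing Gibbs measures with a mass cutoff go back to Lebowitz, Rose and Speer \cite{LRS} and Bourgain \cite{Bo}, who worked on the circle. There the critical power is $p=6$. Oh, Sosoe and Tolomeo \cite{OST} proved that the measure exists up to and including the ground state mass. Their proof at the threshold uses coordinates near the soliton manifold and a spectral analysis of the linearized energy. Xian \cite{Xi} obtained the analogous result for radial fields on the disc. Very recently Zhang, Zhao and Zong \cite{ZZZ} found the stretched exponential tail of the potential energy at the threshold on the circle, and explained it by the cost of making the mass of the Gaussian fluctuations small.

For the harmonic potential, the constructions of \cite{BTT,De} were completed by Robert, Seong, Tolomeo and Wang \cite{RSTW}: the measure exists exactly when $p<2+\frac4d$. Greco and Wang \cite{GW} then found the critical order of magnitude of a coupling constant that vanishes with the frequency truncation. Anharmonic potentials were treated in \cite{DR} for $d=1$, $p=4$, and in general in \cite{DRTW}.

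A transition in the coupling constant at a mass-subcritical power also occurs in the focusing Hartree and $\Phi^3_3$ models of Oh, Okamoto and Tolomeo \cite{OOT1,OOT2}. Those works treat small and large couplings. The problem of locating such a threshold, and of deciding what happens on it, is raised for those models in the introduction of \cite{OST}. The subharmonic trap is a model of this type in which both questions can be answered.

\subsection{Measure construction and main results}

Let $(e_n)_{n\ge0}$ be a real orthonormal basis of (radial) eigenfunctions, $\cL e_n=\ld_n^2e_n$, with $0<\ld_0\le\ld_1\le\cdots$. Weyl's law (\cite[Theorem 2.4]{DRTW} for $d\ge2$, \cite[Lemma D.1]{DR} for $d=1$) states that
\begin{equation}\label{weyl}
\ld_n^2\sim(1+n)^{1/\ga},\qquad \ga:=\frac12+\frac1s .
\end{equation}
Let $g_n$ be independent complex Gaussian variables whose real and imaginary parts are independent with law $N(0,1)$, so that $\E|g_n|^2=2$. Then $\mu$ is the law of $u=\sum_n\ld_n^{-1}g_ne_n$. We write $u_N$ for the projection of $u$ on $\operatorname{span}\{e_0,\dots,e_N\}$ and set
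\[
M_N(u)=\begin{cases}\|u_N\|_{L^2}^2&\text{if }s>2,\\ \|u_N\|_{L^2}^2-2\sum_{n\le N}\ld_n^{-2}&\text{if }s\le2.\end{cases}
\]
By \eqref{weyl}, $\sum\ld_n^{-4}<\infty$ if and only if $s>\frac23$. In that case $M_N$ converges almost surely, and $M$ is its limit. Define
\[
F_N=\ind_{\{|M_N|\le K\}}e^{\frac\al p\|u_N\|_{L^p}^p},\qquad F=\ind_{\{|M|\le K\}}e^{\frac\al p\|u\|_{L^p}^p},\qquad \cZ_N=\int F_N\,d\mu,\qquad \cZ=\int F\,d\mu,
\]
where $F$ and $\cZ$ are considered only for $s>\frac23$.

\begin{definition}[\textbf{Normalizability}]
The Gibbs measure is \emph{normalizable} if $s>\frac23$, $0<\cZ<\infty$ and $F_N\to F$ in $L^1(\mu)$. In particular $\cZ_N^{-1}F_N\,d\mu$ then converges to \eqref{gibbs} in total variation. It is \emph{non-normalizable} if $\cZ_N\to\infty$ and, when $s>\frac23$, also $\cZ=\infty$.
\end{definition}

Our results involve the following constants. Let
\[
p_-=\frac{4d}{s+2d-2},\qquad a=\frac2{s+2},\qquad
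\cN=\begin{cases}\{-\frac12,\frac12\}&\text{if }d=1,\\ \{\frac d2-1\}&\text{if }d\ge2,\end{cases}\qquad \iota=\#\cN .
\]
For $\frac23<s<2$, with $p_c$ as in \eqref{pc} and $Q$ the ground state for $p=p_c$, set
\begin{align}
\al_c&=\bigg(\frac{\|Q\|_{L^2}^2}{m_*}\bigg)^{\frac{p_c-2}2},\qquad m_*=\frac{\iota}{\sqrt\pi}\,\Gamma\Big(1+\frac1s\Big)\Big|\Gamma\Big(\frac12-\frac1s\Big)\Big|,\label{alc}\\
K_c&=\frac{a^{2-2a}}{2\sqrt\pi}\,\Gamma(a)\,\Big|\Gamma\Big(\frac12-a\Big)\Big|\sum_{\nu\in\cN}\frac{\Gamma(a+a\nu)}{\Gamma(1-a+a\nu)}.\label{Kc}
\end{align}
Elementary algebra gives
\begin{equation}\label{equiv}
p_c>p_-\iff s>\frac2{d+1}\iff p_c>2+\frac2d .
\end{equation}
Under this condition every term in \eqref{Kc} is positive, so $K_c>0$.

\begin{theorem}[\textbf{Phase diagram, subharmonic case}]\label{THM:sub}
Let $d\ge1$, $0<s<2$, $p>2$ and $\al,K>0$. The Gibbs measure is normalizable if $s>\frac23$, $p>p_-$, and one of the following holds:
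\begin{itemize}
\item[(i)] \textup{(subcritical power)} $p<p_c$;
\item[(ii)] \textup{(critical power)} $p=p_c$ and $\al<\al_c$;
\item[(iii)] \textup{(critical coupling)} $p=p_c$, $\al=\al_c$ and $K<K_c$;
\item[(iv)] \textup{(critical cutoff)} $p=p_c$, $\al=\al_c$, $K=K_c$ and $s<1$.
\end{itemize}
In every other case it is non-normalizable.
\end{theorem}

Thus $\al_0(K)=\al_c$ for all $K$. In the range $1<s<2$ of Theorem \ref{THM:old}, the measure at $\al=\al_c$ exists if and only if $K<K_c$. Case (iv) occurs for $d\ge2$ and $\frac23<s<1$. For $d\ge2$ we have $p_-<\frac4s$, so (i) also enlarges the known subcritical range.

\begin{theorem}[\textbf{Phase diagram, harmonic and superharmonic cases}]\label{THM:super}
Let $d\ge1$, $s\ge2$, $p>2$ and $\al,K>0$. The Gibbs measure is normalizable if one of the following holds:
\begin{itemize}
\item[(i)] \textup{(subcritical power)} $p<2+\frac4d$;
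\item[(ii)] \textup{(critical power)} $p=2+\frac4d$, $s>2$ and $\al^{d/2}K\le\|Q\|_{L^2}^2$.
\end{itemize}
In every other case it is non-normalizable.
\end{theorem}

The new case in Theorem \ref{THM:super} is equality in (ii). For $p<2^*$, the finiteness of $\cZ$ in the other cases was decided in \cite{DRTW,RSTW}. We include those cases because they take only a few more lines.

Let us describe the proof. In place of the stochastic control formula used in \cite{DRTW}, we change the covariance $\cL^{-1}$ into $(\cL+\om)^{-1}$, with a chemical potential $\om$ adapted to the size of $\|u\|_{L^p}$. For $s<2$ and $p=p_c$, fields whose $L^p$ norm is that of a soliton of frequency $\om$ contribute to $\cZ$ roughly the exponential of
\begin{equation}\label{heur}
\frac{m_*-\al^{-\frac2{p-2}}\|Q\|_{L^2}^2}{2\ga}\,\om^\ga+\frac{K-K_c}2\,\om-c\,\om^{\ga(1-s)} .
\end{equation}
The constants $m_*$ and $K_c$ come from a regularized determinant of $1+\om\cL^{-1}$. The last term is the energy of the soliton in the trap. The three terms correspond to cases (ii), (iii) and (iv) of Theorem \ref{THM:sub}.

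Gaussian concentration is too crude to resolve all three terms. The main estimate of the paper is Proposition \ref{PROP:tail}, a tail bound for $\|u\|_{L^p}$ with an error $O(\log^3\om)$ in the exponent. It requires neither coordinates near the solitons nor the non-degeneracy of $Q$.

Several ingredients are classical. The change of covariance is Cram\'er's exponential tilting, and shifting the field by a soliton to prove divergence goes back to \cite{LRS}. Refinements of the concentration bound for a fixed Gaussian process are found in \cite{Ta,Li}; here the process varies with the level. Moment recursions obtained by Gaussian integration by parts are a standard tool, for instance for random matrices \cite{Tr}. Finally, $-K_c/2$ is the regularized trace of $\cL^{-1}$, and closed formulas for such spectral zeta values are known \cite{Vo,Wa}. We derive the one we need.

\begin{remark}[\textbf{An example}]
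Let $d=3$ and $s=1$. Then $p_c=3$, and the numbers $-\ld_n^2$ are the zeros of the Airy function. The constants are $\al_c=\|Q\|_{L^2}/\sqrt2$ and $K_c=-2\Ai'(0)/\Ai(0)\approx1.458$. In this case \eqref{Phi} below can be checked directly from the Hadamard product and the asymptotics of $\Ai$.
\end{remark}

\noindent{\bf Notation.} The constants $c,C>0$, and those implicit in $\les$, $\ges$, $\sim$ and $O(\cdot)$, may depend on $d,s,p,\al,K$. They never depend on $N$, on $\om$, or on the order $q$ of a moment. The relation $A\sim B$ means $A\les B\les A$.

Section \ref{SEC:op} contains the spectral estimates and Section \ref{SEC:gauss} the Gaussian ones. Theorem \ref{THM:sub} is proved in Section \ref{SEC:sub} and Theorem \ref{THM:super} in Section \ref{SEC:super}. The appendix lists the facts on Bessel functions that we use.

\section{Radial Schr\"odinger operators with anharmonic potential}\label{SEC:op}

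For $\om\ge0$ let $\Hw$ be the form domain of $\cL$ with the norm
\[
\|h\|_{\Hw}^2=\int_{\R^d}|\nabla h|^2+(|x|^s+\om)|h|^2\,dx .
\]
For $2<p<2^*$ put
\[
\be=\frac p{p-2}-\frac d2>0 .
\]
This exponent decreases with $p$. It equals $1$ at $p=2+\frac4d$ and $\ga$ at $p=p_c$. Note also that $\ga s=1+\frac s2$.

\subsection{Solitons and a Sobolev inequality}

Let $2<p<2^*$. We use the following facts \cite{We,Kw}. The ground state $Q$ is bounded and decays exponentially. It satisfies
\begin{equation}\label{poho}
\|\nabla Q\|_{L^2}^2+\|Q\|_{L^2}^2=\|Q\|_{L^p}^p,\qquad \|\nabla Q\|_{L^2}^2=d\Big(\frac12-\frac1p\Big)\|Q\|_{L^p}^p,
\end{equation}
and it optimizes the Sobolev inequality
\begin{equation}\label{sob}
\|h\|_{H^1}^2:=\|\nabla h\|_{L^2}^2+\|h\|_{L^2}^2\ge\|Q\|_{L^p}^{p-2}\|h\|_{L^p}^2 .
\end{equation}
The function $Q_\om(x)=(\om/\al)^{\frac1{p-2}}Q(\sqrt\om x)$ solves $-\Delta Q_\om+\om Q_\om=\al Q_\om^{p-1}$. Set
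\[
\tau_\om=\|Q_\om\|_{L^p}^p=\al^{-\frac p{p-2}}\|Q\|_{L^p}^p\,\om^\be,\qquad S_\al=\frac1{2\be}\,\al^{-\frac2{p-2}}\|Q\|_{L^2}^2 .
\]
By \eqref{poho},
\begin{equation}\label{action}
\Big(\frac12-\frac1p\Big)\al\tau_\om=S_\al\om^\be,\qquad \|Q_\om\|_{L^2}^2=2\be S_\al\om^{\be-1}.
\end{equation}
The number $S_\al$ is strictly decreasing in $\al$. For $p=p_c$, \eqref{alc} says that $2\ga S_{\al_c}=m_*$.

\begin{lemma}[\textbf{Sobolev inequality in the trap}]\label{LEM:sob}
Let $2<p<2^*$. There is $c_0>0$ such that $\|h\|_{L^p}\le\sigma_\om\|h\|_{\Hw}$ for all $\om\ge1$ and $h\in\Hw$, where
\[
\sigma_\om^{-2}:=\|Q\|_{L^p}^{p-2}\,\om^{\be(p-2)/p}\,(1+c_0\om^{-\ga s}).
\]
This constant satisfies
\begin{equation}\label{sigtau}
\sigma_\om^{-2}\tau_\om^{2/p}=\al\tau_\om(1+c_0\om^{-\ga s}).
\end{equation}
\end{lemma}

\begin{proof}
Rescale by $y=\sqrt\om x$ and put $\varepsilon=\om^{-\ga s}\le1$. We must show that
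\[
\|h\|_{H^1}^2+\varepsilon\int|y|^s|h|^2dy\ge\|Q\|_{L^p}^{p-2}+c\varepsilon\qquad\text{if }\|h\|_{L^p}=1 .
\]
This is clear if $\|h\|_{H^1}^2\ge\|Q\|_{L^p}^{p-2}+1$. Otherwise the Gagliardo--Nirenberg inequality gives $\|h\|_{L^2}\ges1$. By H\"older's inequality, $\|h\|_{L^2(|y|\le\delta)}\les\delta^{d(1/2-1/p)}$. A small fixed $\delta$ gives $\int|y|^s|h|^2\ges1$, and we conclude by \eqref{sob}. The identity \eqref{sigtau} follows from the definitions.
\end{proof}

\subsection{Properties of the resolvent}

For $x\ne0$ let
\begin{equation}\label{Gdef}
G_\om(x)=\sum_{n\ge0}\frac{e_n(x)^2}{\ld_n^2+\om}=\sup\big\{|h(x)|^2:\|h\|_{\Hw}\le1\big\}.
\end{equation}
Clearly $0<G_\om\le G_0$. With $r=|x|$, multiplication by $r^{(d-1)/2}$ identifies $\cL$ with the direct sum over $\nu\in\cN$ of the operators
\[
-\partial_r^2+\frac{\nu^2-\frac14}{r^2}+r^s\quad\text{on }(0,\infty),
\]
with the boundary behavior $r^{\nu+1/2}$ at the origin. For $d=1$ the two summands are the even and the odd sector. At zero energy, the regular solution is $\sqrt r\,\BI_{a\nu}(ar^{1/a})$ and the decaying one is $\sqrt r\,\BK_{a\nu}(ar^{1/a})$. Their Wronskian has modulus $1/a$. Hence, with $|\mathbb S^0|=2$,
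\begin{equation}\label{green}
|\mathbb S^{d-1}|\,r^{d-1}G_0(x)=\mathsf g(r):=\sum_{\nu\in\cN}a\,r\,(\BI_{a\nu}\BK_{a\nu})(ar^{1/a}).
\end{equation}

\begin{lemma}[\textbf{Bounds for the resolvent kernel}]\label{LEM:green}
Let $s>0$ and $p>2$.
\begin{itemize}
\item[(i)] $G_0\in L^{p/2}(\R^d)$ if and only if $p_-<p<2^*$.
\item[(ii)] If $2+\frac2d<p<2^*$, then $\int G_\om|h|^{p-2}dx\les\sigma_\om^p\|h\|_{\Hw}^{p-2}$ for all $\om\ge1$ and $h\in\Hw$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{green} and \eqref{A1}, $G_0\sim r^{1-d-s/2}$ as $r\to\infty$. As $r\to0$, $G_0$ is comparable to $1$, $\log\frac1r$ or $r^{2-d}$ for $d=1$, $d=2$ or $d\ge3$ respectively. So $G_0^{p/2}$ is integrable at infinity exactly when $p>p_-$, and near the origin exactly when $p<2^*$.

(ii) Dropping $|x|^s$ in the supremum in \eqref{Gdef} gives $G_\om(x)\le\om^{d/2-1}G^{\rm fr}(\sqrt\om x)$, where
\[
G^{\rm fr}(x)=|\mathbb S^{d-1}|^{-1}r^{2-d}\sum_{\nu\in\cN}(\BI_\nu\BK_\nu)(r)
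\]
is the corresponding function for $1-\Delta$. Since $\sigma_\om^p\sim\om^{-\be(p-2)/2}$, scaling reduces the claim to
\[
\int G^{\rm fr}|h|^{p-2}dx\les\|h\|_{H^1}^{p-2}.
\]
On $\{|x|\le1\}$ we use H\"older's inequality, $G^{\rm fr}\in L^{p/2}_{\rm loc}$ and \eqref{sob}. On $\{|x|\ge1\}$ we have $G^{\rm fr}\les|x|^{1-d}$. If $p\ge4$, this region contributes $O(\|h\|_{L^{p-2}}^{p-2})$, and $H^1\subset L^{p-2}$. If $p<4$, it contributes at most
\[
C\,\big\||x|^{1-d}\big\|_{L^{2/(4-p)}(|x|\ge1)}\|h\|_{L^2}^{p-2}.
\]
The first norm is finite because $p>2+\frac2d$.
\end{proof}

\subsection{Asymptotics of the regularized determinant}

For $\frac23<s\le2$ and $\om\ge0$ define
\[
\Phi(\om)=\sum_{n\ge0}\Big[\frac\om{\ld_n^2}-\log\Big(1+\frac\om{\ld_n^2}\Big)\Big],\qquad\text{so that}\quad\Phi'(\om)=\sum_{n\ge0}\Big[\frac1{\ld_n^2}-\frac1{\ld_n^2+\om}\Big].
\]
Both series have non-negative terms and converge by \eqref{weyl}.

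\begin{proposition}[\textbf{Expansion of the determinant}]\label{PROP:det}
Let $\frac23<s<2$ and $\delta_d=\frac14\max(d-2,0)$. As $\om\to\infty$,
\begin{align}
2\Phi'(\om)&=m_*\om^{\ga-1}-K_c+2\delta_d\,\om^{-1}+O(\om^{-3/2}),\label{Phi'}\\
\Phi(\om)&=\frac{m_*}{2\ga}\om^\ga-\frac{K_c}2\om+\delta_d\log\om+O(1).\label{Phi}
\end{align}
\end{proposition}

\begin{proof}
Note that $1<\ga<2$. Let $\mathsf k_t(r)=\int_{|x|=r}\sum_ne^{-t\ld_n^2}e_n(x)^2\,dS(x)$. Then
\[
\Theta(t):=\Tr e^{-t\cL}=\int_0^\infty\mathsf k_t(r)\,dr,\qquad\int_0^\infty\mathsf k_t(r)\,dt=\mathsf g(r).
\]

\noindent{\bf Step 1. The free kernel.}
Let $\mathsf k^0_t$ be the analogue of $\mathsf k_t$ for $-\Delta$. It equals $2(4\pi t)^{-1/2}$ if $d=1$. If $d\ge2$, averaging the Gaussian kernel over spheres gives
\[
\mathsf k_t^0(r)=\frac r{2t}\,e^{-r^2/2t}\,\BI_{\frac d2-1}\Big(\frac{r^2}{2t}\Big).
\]
By \eqref{A2} and the substitution $z=r^2/2t$, in all dimensions
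\begin{equation}\label{free}
\mathsf k^0_t(r)=\frac\iota{\sqrt{4\pi t}}+\frac1{\sqrt t}\,w\Big(\frac r{\sqrt t}\Big),\qquad|w(y)|\les(1+y)^{-2},\qquad\int_0^\infty w\,dy=-\delta_d .
\end{equation}
Put $A_0=\iota\,\Gamma(1+\frac1s)/\sqrt{4\pi}$. Using $1-e^{-x}\le\sqrt x$ and $s<2$, we obtain for $t\le1$
\begin{equation}\label{GT}
\int_0^\infty\mathsf k_t^0(r)e^{-tr^s}dr=A_0t^{-\ga}+\int_0^\infty w(y)e^{-t^{1+s/2}y^s}dy=A_0t^{-\ga}-\delta_d+O(t^{1/2}).
\end{equation}

\noindent{\bf Step 2. The heat trace.}
By the Golden--Thompson inequality, $\Theta(t)$ is at most the left-hand side of \eqref{GT}; see \cite{Si}, or Step 1 in the proof of \cite[Lemma 2.2]{DRTW} for the radial case.

For a lower bound we use the Feynman--Kac formula on $\R^d$. Let $|x|=|y|=r$, and let $B$ be the Brownian bridge from $x$ to $y$ in time $t$ associated with $\Delta$. Then $\E|B_{t'}|^2\le r^2+td$ for $0\le t'\le t$. Since $s\le2$, two applications of Jensen's inequality give
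\[
e^{-t(-\Delta+|\cdot|^s)}(x,y)\ge e^{t\Delta}(x,y)\,e^{-t(r^2+td)^{s/2}}.
\]
Take $y=x$ if $d=1$, and average over $|y|=r$ if $d\ge2$. This yields
\[
\mathsf k_t(r)\ge\underline{\mathsf k}_t(r):=\mathsf k_t^0(r)e^{-t(r^2+td)^{s/2}}.
\]
For $t\le1$, the difference $(r^2+td)^{s/2}-r^s$ is $O(1)$ if $r\le1$ and $O(tr^{s-1})$ if $r\ge1$. As $\mathsf k_t^0\les t^{-1/2}$, it follows that
\[
0\le\int_0^\infty\big(\mathsf k_t^0e^{-tr^s}-\underline{\mathsf k}_t\big)dr\les t^{1/2}\Big(1+\int_1^\infty tr^{s-1}e^{-tr^s}dr\Big)\les t^{1/2}.
\]
Together with the upper bound on $\Theta$, this gives $0\le\int(\mathsf k_t-\underline{\mathsf k}_t)\,dr\les t^{1/2}$. Therefore
\begin{equation}\label{heat}
\int_0^\infty\big|\mathsf k_t-\mathsf k_t^0e^{-tr^s}\big|dr\les t^{1/2},\qquad\Theta(t)=A_0t^{-\ga}-\delta_d+O(t^{1/2})
\end{equation}
for $t\le1$. The second estimate is trivial for $t\ge1$.

\smallskip
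\noindent{\bf Step 3. The regularized trace.}
The function $\mathsf k_t(r)-\iota(4\pi t)^{-1/2}e^{-tr^s}$ is integrable on $(0,\infty)^2$. For $t\le1$ this follows from \eqref{free} and \eqref{heat}. For $t\ge1$ each term is integrable, because $\ld_0>0$ and $\ga>1$. By Fubini's theorem, \eqref{green} and the substitution $z=ar^{1/a}$,
\begin{align*}
\int_0^\infty\big(\Theta(t)-A_0t^{-\ga}\big)dt&=\int_0^\infty\Big(\mathsf g(r)-\frac\iota2r^{-s/2}\Big)dr\\
&=a^{2-2a}\sum_{\nu\in\cN}\int_0^\infty z^{2a-1}\Big((\BI_{a\nu}\BK_{a\nu})(z)-\frac1{2z}\Big)dz=-\frac{K_c}2 .
\end{align*}
The last equality is \eqref{A4}, where we use $\frac12<a<\frac34$ and $\Gamma(\frac12-a)<0$. Finally,
\[
\Phi'(\om)=\int_0^\infty(1-e^{-\om t})\Theta(t)\,dt=A_0|\Gamma(1-\ga)|\,\om^{\ga-1}-\frac{K_c}2-\int_0^\infty e^{-\om t}\big(\Theta(t)-A_0t^{-\ga}\big)dt .
\]
Since $2A_0|\Gamma(1-\ga)|=m_*$, \eqref{heat} gives \eqref{Phi'}. Integration gives \eqref{Phi}.
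\end{proof}

\section{Gaussian measures with a chemical potential}\label{SEC:gauss}

\subsection{The change of measure and preliminary estimates}

For $\om\ge0$ let $\mu_\om$ be the law of $\sum_n(\ld_n^2+\om)^{-1/2}g_ne_n$. Its Cameron--Martin space is $\Hw$. For each $x\neq0$ the series converges almost surely, and $u(x)$ has the law of $G_\om(x)^{1/2}g_0$. By Fubini's theorem, almost surely $u_N\to u$ almost everywhere.

Comparing finite-dimensional densities, we find that on the $\sigma$-algebra generated by $u_N$
\begin{equation}\label{tiltN}
d\mu=e^{\Phi_N(\om)+\frac\om2M_N}d\mu_\om,\qquad\Phi_N(\om)=\sum_{n\le N}\Big[\ind_{\{s\le2\}}\frac\om{\ld_n^2}-\log\Big(1+\frac\om{\ld_n^2}\Big)\Big].
\end{equation}
If $\frac23<s\le2$, then $\Phi_N$ increases to $\Phi$. The $\mu$-martingale $e^{-\Phi_N(\om)-\om M_N/2}$ then has second moment at most $e^{\Phi(2\om)}$. Hence $\mu$ and $\mu_\om$ are equivalent and
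\begin{equation}\label{tilt}
d\mu=e^{\Phi(\om)+\frac\om2M}d\mu_\om .
\end{equation}

\begin{lemma}[\textbf{Mass and potential energy}]\label{LEM:basic}
Let $s>\frac23$ and $p>2$.
\begin{itemize}
\item[(i)] Under $\mu$, the law of $M$ has no atoms. Its support contains $0$, and is all of $\R$ if $s\le2$.
\item[(ii)] $0<\cZ\le\liminf_N\cZ_N$.
\item[(iii)] If $p_-<p<2^*$, then $F_N\to F$ in $\mu$-probability. Moreover $\int\|u_N\|_{L^p}^p\,d\mu_\om$ and $\int\|u\|_{L^p}^p\,d\mu_\om$ are bounded uniformly in $N$ and $\om\ge0$.
\item[(iv)] If $p\le p_-$ or $p\ge2^*$, the Gibbs measure is non-normalizable.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The variable $M_N$ has a density, which is positive on $(0,\infty)$ if $s>2$ and on $(-2\sum_{n\le N}\ld_n^{-2},\infty)$ if $s\le2$. In the latter case $\sum\ld_n^{-2}=\infty$. Also $M-M_N$ is independent of $M_N$ and tends to $0$. The claims follow.

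(ii) By (i), $\mu(|M|\le K)>0$, and the indicator in $F_N$ converges almost surely to that in $F$. Now apply Fatou's lemma, first in $x$ and then in $u$.

(iii) We have $\int\|u\|_{L^p}^pd\mu_\om=C\int G_\om^{p/2}dx\le C\int G_0^{p/2}dx$, which is finite by Lemma \ref{LEM:green}. The same formula holds for $u_N$ and $u-u_N$, with the corresponding part of the series \eqref{Gdef}. So $\int\|u-u_N\|_{L^p}^pd\mu\to0$ by dominated convergence.

(iv) Suppose that $E=\{\|u\|_{L^p}\le R\}$ has positive measure for some $R$. Choose $\varepsilon>0$ with $\PP(|g_0|\le\varepsilon)\le\frac12\mu(E)$. Then $\int_E|u(x)|^pd\mu\ge\frac12\mu(E)\varepsilon^pG_0(x)^{p/2}$. Integrating in $x$ contradicts Lemma \ref{LEM:green}(i). So $\|u\|_{L^p}=\infty$ almost surely and $\cZ=\infty$. We conclude by (ii).
\end{proof}

The next lemma gives the probability that the mass falls in a short interval.

\begin{lemma}[\textbf{Local limit bound}]\label{LEM:llt}
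For each $A\ge1$ there are $c,V_0>0$ with the following property. Let $0\le\kappa_n\le1$ and $b_n\in\R$, and suppose that $V=\sum(\kappa_n^2+b_n^2)$ satisfies $V_0\le V\le A\sum\kappa_n^2<\infty$. Then
\[
W=\sum_n\Big[\kappa_n\Big(\frac{|g_n|^2}2-1\Big)+b_n\Re g_n\Big]
\]
has a density that is at least $cV^{-1/2}$ on $[-A\sqrt V,A\sqrt V]$.
\end{lemma}

\begin{proof}
The characteristic function of $W$ is
\[
\psi(t)=\prod_n\frac{e^{-{\rm i}\kappa_nt}}{1-{\rm i}\kappa_nt}\exp\Big(-\frac{b_n^2t^2}{2(1-{\rm i}\kappa_nt)}\Big).
\]
For $|t|\le\frac12$ it equals $\exp(-\frac12Vt^2(1+O(|t|)))$, with an absolute implicit constant. Thus $\psi(t/\sqrt V)\to e^{-t^2/2}$ along any admissible sequence with $V\to\infty$. Bernoulli's inequality gives $1+\kappa_n^2t^2\ge(1+t^2)^{\kappa_n^2}$. Hence, for $V\ge2A$,
\[
|\psi(t/\sqrt V)|\le(1+t^2/V)^{-V/(2A)}\le\big(1+t^2/(2A)\big)^{-1}.
\]
By Fourier inversion and dominated convergence, the density of $W/\sqrt V$ converges uniformly to the standard normal density along any such sequence. The lemma follows.
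\end{proof}

\subsection{Tail estimates for the potential energy}

We use two standard facts about a standard Gaussian vector $\mathbf g$ in $\R^m$; see \cite{Le}. If $\Psi$ is $\sigma$-Lipschitz, then $\PP(\Psi(\mathbf g)\ge\E\Psi(\mathbf g)+t)\le e^{-t^2/2\sigma^2}$ for $t\ge0$ (concentration). If $\PP(\mathbf g\in B)\ge\frac12$, then $\PP(\operatorname{dist}(\mathbf g,B)\ge t)\le e^{-t^2/2}$ for $t\ge 0$ (isoperimetry).

\begin{proposition}[\textbf{Tail of the $L^p$ norm}]\label{PROP:tail}
Let $\max(2,p_-)<p<2^*$. For all large $\om$ and all $N$,
\[
\mu_\om\big(\|u_N\|_{L^p}^p\ge\tau_\om\big)\le\exp\Big(-\frac\al2\tau_\om+\mathcal E(\om)\Big),
\]
where one can take
\begin{itemize}
\item[(i)] $\mathcal E(\om)=C\om^{\be(1-1/p)}$ in general;
\item[(ii)] $\mathcal E(\om)=-c\,\om^{\be-\ga s}+C\log^3\om$ if $2+\frac2d<p\le2+\frac4d$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_\om$, $\tau=\tau_\om$, $G=G_\om$, and $\E$ for the expectation under $\mu_\om$. We regard $u_N$ as a function of the standard Gaussian vector $\mathbf g=(g_n)_{n\le N}\in\R^{2N+2}$. The map $\mathbf g\mapsto u_N$ is a linear isometry into $\Hw$.

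By Lemmas \ref{LEM:sob} and \ref{LEM:green}(i), $\|u_N\|_{L^p}$ is $\sigma$-Lipschitz and has bounded mean. Concentration bounds the probability by $\exp(-(\tau^{1/p}-C)^2/2\sigma^2)$. With \eqref{sigtau} this proves (i).

For (ii), we discard the part of the potential energy where the field has its typical size. We then show that the moments of what remains grow almost like those of a single Gaussian variable.

\smallskip
\noindent{\bf Step 1. Truncation.}
Let $\ell=A\log\om$, where the constant $A$ is fixed below, and let $\Lambda(x)=\sqrt{\ell G(x)}$. Choose a smooth non-decreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $z\in\mathbb C\simeq\R^2$ set
\[
f(x,z)=|z|^p\chi\big(|z|/\Lambda(x)\big),\qquad j(x,z)=\Lambda(x)^2|z|^{p-2}\ind_{\{|z|>\Lambda(x)\}}.
\]
With $p'=\frac p{p-1}$ we have
\begin{equation}\label{pointwise}
|z|^p\le f+(2\Lambda)^p,\qquad z\cdot\nabla_zf\ge pf,\qquad\Big|\frac{\nabla_zf}p\Big|^{p'}\le f+Cj,\qquad G\,|\Delta_zf|\le Cj .
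\end{equation}
To check the third inequality, note that its left-hand side vanishes for $|z|\le\Lambda$ and equals $f$ for $|z|\ge2\Lambda$. In between it is $O(\Lambda^p)$, while $j\ge\Lambda^p$. The fourth follows from $|\nabla_z^2f|\les|z|^{p-2}\ind_{\{|z|>\Lambda\}}$ and $\ell\ge1$. Define
\begin{gather*}
Y(v)=\sigma^{-p}\int f(x,v(x))\,dx,\qquad J(v)=\sigma^{-p}\int j(x,v(x))\,dx,\\
J_0(v)=\sigma^{-p}\int G\,|v|^{p-2}\ind_{\{|v|>\Lambda/2\}}\,dx .
\end{gather*}
When the argument is omitted, it is $u_N$.

The variable $|u_N(x)|$ is stochastically dominated by $G(x)^{1/2}|g_0|$, and $\PP(|g_0|>t)=e^{-t^2/2}$. So for $m\in\{p-2,p\}$, H\"older's inequality gives
\[
\big\||u_N(x)|^m\ind_{\{|u_N(x)|>\Lambda(x)/2\}}\big\|_{L^3(\mu_\om)}\les G(x)^{m/2}e^{-\ell/48}.
\]
By Minkowski's inequality, $Y$ and $J_0$ have $L^3(\mu_\om)$ norms at most $C\sigma^{-p}e^{-\ell/48}\int G_0^{p/2}$. Since $\sigma^{-p}$ grows polynomially in $\om$, we can fix $A$ so that for large $\om$
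\begin{equation}\label{small}
\E Y^3\le1,\qquad\E J_0\le\tfrac12 .
\end{equation}

\noindent{\bf Step 2. Moments of the error term.}
Considering separately $|z|\ge|\zeta|$ and $|z|<|\zeta|$, we see that
\[
j(x,z+\zeta)\les\Lambda^2\big(|z|^{p-2}\ind_{\{|z|>\Lambda/2\}}+|\zeta|^{p-2}\big).
\]
Lemma \ref{LEM:green}(ii) then gives
\[
J(v+h)\les\ell\,\big(J_0(v)+\|h\|_{\Hw}^{p-2}\big).
\]
By \eqref{small}, the event $\{J_0\le1\}$ has probability at least $\frac12$. By isoperimetry, outside an event of probability $e^{-t^2/2}$ we can write $u_N=v+h$ with $J_0(v)\le1$ and $\|h\|_{\Hw}\le t$. Define $D\ge0$ by $J=\ell D^{p-2}$. Then $\mu_\om(D>C(1+t))\le e^{-t^2/2}$ for all $t>0$, and so
\begin{equation}\label{Dmom}
(\E D^q)^{1/q}\le C\sqrt q\qquad\text{for all }q\ge1 .
\end{equation}

\noindent{\bf Step 3. Integration by parts.}
As a function of $\mathbf g$, $Y$ is $C^2$, with derivatives of polynomial growth. From \eqref{pointwise} and $\sum_{n\le N}e_n^2/(\ld_n^2+\om)\le G$ we get
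\[
\mathbf g\cdot\nabla Y\ge pY,\qquad|\Delta Y|\le CJ .
\]
By duality, Lemma \ref{LEM:sob} and \eqref{pointwise},
\[
|\nabla Y|\le\sigma^{-p}\sup_{\|h\|_{\Hw}\le1}\int\nabla_zf(x,u_N)\cdot h\,dx\le\sigma^{1-p}\|\nabla_zf(\cdot,u_N)\|_{L^{p'}}\le p\,(Y+CJ)^{1/p'}.
\]
For real $k\ge1$, Gaussian integration by parts gives
\[
\E[Y^k\,\mathbf g\cdot\nabla Y]=\E\big[kY^{k-1}|\nabla Y|^2+Y^k\Delta Y\big].
\]
With $\vartheta=2/p'\in(1,2)$ we deduce
\[
\E Y^{k+1}\le pk\,\E\big[Y^{k-1}(Y+CJ)^\vartheta\big]+C\,\E[Y^kJ].
\]
Put $X=Y^{1/p}$. Given $q\ge2p$, choose $k$ with $p(k+1)=q+2$, so that $k\ge1$ and $pk\le q$. Since $(Y+CJ)^\vartheta\le Y^\vartheta+CY^{\vartheta-1}J+CJ^\vartheta$, we obtain
\begin{equation}\label{rec}
\begin{split}
\E X^{q+2}\le q\,\E X^q&+Cq\ell\,\E[X^{q-p}D^{p-2}]+Cq\ell^2\,\E[X^{q+2-2p}D^{(p-2)\vartheta}]\\
&+C\ell\,\E[X^{q+2-p}D^{p-2}].
\end{split}
\end{equation}

\noindent{\bf Step 4. Solving the recursion.}
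Set
\[
\Pi_q=(q/e)^{q/2},\qquad R_q=\max\big(1,\E X^q/\Pi_q\big),\qquad b=(R_q\Pi_q)^{1/q}.
\]
Then $b\ge1$, $q\le eb^2$ and $\E X^q\le b^q$. By \eqref{Dmom} we also have $(\E D^q)^{1/q}\le Cb$. H\"older's inequality gives $\E[X^{m_1}D^{m_2}]\le C^{m_2}b^{m_1+m_2}$ whenever $m_1,m_2\ge0$ and $m_1+m_2\le q$.

The three mixed moments in \eqref{rec} have total degrees $q-2$, $q-4+\frac4p\le q-2$ and $q$. In each of them the power of $D$ is independent of $q$. Hence
\[
\E X^{q+2}\le(q+C\ell^2)\,b^q=(q+C\ell^2)R_q\Pi_q .
\]
Since $(1+2/q)^{1+q/2}\ge e$, we have $\Pi_{q+2}\ge q\Pi_q$. Therefore
\[
R_{q+2}\le\big(1+C\ell^2/q\big)R_q\qquad\text{for }q\ge2p .
\]
For $2p\le q\le2p+2$ we have $q\le3p$, so $R_q=1$ by \eqref{small}. By induction, $R_q\le\exp(C\ell^2\log q)$ for all $q\ge2p$. Markov's inequality now gives
\begin{equation}\label{markov}
\mu_\om\big(X\ge\sqrt q\big)\le\exp\Big(-\frac q2+C\ell^2\log q\Big).
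\end{equation}

Suppose finally that $\|u_N\|_{L^p}^p\ge\tau$. By the first inequality in \eqref{pointwise} and $\int\Lambda^p\les\ell^{p/2}$, we have $X^2\ge q:=\sigma^{-2}(\tau-C\ell^{p/2})^{2/p}$. By \eqref{sigtau}, $q\sim\om^\be$ for large $\om$, and
\[
q\ge\sigma^{-2}\tau^{2/p}\big(1-C\ell^{p/2}/\tau\big)\ge\al\tau(1+c_0\om^{-\ga s})-C\ell^{p/2}.
\]
As $p\le6$, (ii) follows from \eqref{markov}.
\end{proof}

We now turn this bound into a criterion for normalizability. For an integer $k\ge1$ define $\om_k$ by $\tau_{\om_k}=k$, so that $\om_k\sim k^{1/\be}$, and let
\[
\cZ_N(k)=\int F_N\,\ind_{\{k\le\|u_N\|_{L^p}^p<k+1\}}\,d\mu .
\]

\begin{lemma}[\textbf{A criterion for normalizability}]\label{LEM:crit}
Let $s>\frac23$ and $\max(2,p_-)<p<2^*$. For all large $k$ and all $N$, with $\om=\om_k$ and $\mathcal E$ as in Proposition \ref{PROP:tail},
\begin{equation}\label{slice}
\cZ_N(k)\les\exp\Big(\Phi_N(\om)+\frac K2\om-S_\al\om^\be+\mathcal E(\om)\Big).
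\end{equation}
If $\sum_k\sup_N\cZ_N(k)<\infty$, then the Gibbs measure is normalizable.
\end{lemma}

\begin{proof}
By \eqref{tiltN} and the cutoff $M_N\le K$,
\[
\cZ_N(k)\le e^{\frac\al p(\tau_\om+1)+\Phi_N(\om)+\frac K2\om}\,\mu_\om\big(\|u_N\|_{L^p}^p\ge\tau_\om\big).
\]
Proposition \ref{PROP:tail} and \eqref{action} give \eqref{slice}. Next, the integral of $F_N$ over $\{F_N\ge e^{\al k_0/p}\}$ is $\sum_{k\ge k_0}\cZ_N(k)$. So the summability assumption makes $(F_N)$ uniformly integrable. We conclude by Lemma \ref{LEM:basic}(ii)--(iii) and Vitali's theorem.
\end{proof}

\section{Subharmonic potential}\label{SEC:sub}

In this section we prove Theorem \ref{THM:sub}. Except in Subsection \ref{SUB:weak}, we assume $\frac23<s<2$, so that $1<\ga<2$. By Lemma \ref{LEM:basic}(iv), we may then also assume $p_-<p<2^*$.

\subsection{Normalizability}

We apply Lemma \ref{LEM:crit}, using $\Phi_N\le\Phi$ and \eqref{Phi}.

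If $p<p_c$, then $\be>\ga>1$. By Proposition \ref{PROP:tail}(i), the exponent in \eqref{slice} is at most $-\frac12S_\al\om^\be$ for large $\om$. This proves normalizability in case (i).

Let $p=p_c$, so that $\be=\ga$. By \eqref{equiv} we have $2+\frac2d<p<2+\frac4d$, and Proposition \ref{PROP:tail}(ii) applies. Since $m_*=2\ga S_{\al_c}$, we get, with $\om=\om_k$,
\[
\sup_N\cZ_N(k)\les\exp\Big((S_{\al_c}-S_\al)\om^\ga+\frac{K-K_c}2\om-c\,\om^{\ga(1-s)}+C\log^3\om\Big).
\]
In cases (ii), (iii) and (iv), the leading term of the exponent is respectively the first, the second and the third. In each case it is a negative multiple of a positive power of $\om_k\sim k^{1/\ga}$. The sum over $k$ therefore converges, and the Gibbs measure is normalizable.

\subsection{Non-normalizability}

Let $p\ge p_c$, so that $\be\le\ga$. By Lemma \ref{LEM:basic}(ii), it suffices to prove $\cZ=\infty$ in the remaining cases.

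\subsubsection{Construction of the profile}

Under $\mu_\om$, the Wick-ordered mass has mean $-2\Phi'(\om)$. We add a multiple of the soliton that raises this mean to exactly $K$. Namely, for large $\om$ let
\[
\phi=\theta Q_\om,\qquad\text{with }\theta=\theta(\om)>0\text{ such that }\|\phi\|_{L^2}^2=K+2\Phi'(\om).
\]
By \eqref{action} and \eqref{Phi'}, $\|\phi\|_{L^2}^2\sim\om^{\ga-1}$ and
\begin{equation}\label{theta}
\theta^2=\frac{m_*\om^{\ga-1}+K-K_c+O(\om^{-1})}{2\be S_\al\om^{\be-1}}\sim\om^{\ga-\be}.
\end{equation}
Since $\int|x|^s\phi^2\sim\om^{-s/2}\|\phi\|_{L^2}^2\sim\om^{\ga(1-s)}$, we have
\begin{equation}\label{sizes}
T^2:=\|\phi\|_{\Hw}^2=\theta^2\al\tau_\om+O(\om^{\ga(1-s)})\sim\om^\ga,\qquad\|\phi\|_{L^p}^p=\theta^p\tau_\om\sim\theta^{p-2}\om^\ga\ges\om^\ga .
\end{equation}
The action of $\phi$ is
\begin{equation}\label{Sphi}
\mathcal S(\om):=\frac12T^2-\frac\al p\|\phi\|_{L^p}^p=\Big(\frac{\theta^2}2-\frac{\theta^p}p\Big)\al\tau_\om+O(\om^{\ga(1-s)}).
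\end{equation}
The profile solves the stationary equation up to the residual
\[
\mathcal R:=\al\phi^{p-1}-(\cL+\om)\phi=\big((\theta^{p-2}-1)\al Q_\om^{p-2}-|x|^s\big)\phi .
\]
As $\al Q_\om^{p-2}\les\om$, it satisfies
\begin{equation}\label{res}
\varrho(\om):=\om^{-1/2}\|\mathcal R\|_{L^2}\les\om^{\ga/2}\big(|\theta^{p-2}-1|+\om^{-\ga s}\big).
\end{equation}

\begin{lemma}[\textbf{Contribution of one scale}]\label{LEM:low}
Let $U_\om=\{u:\frac12\|\phi\|_{L^p}\le\|u\|_{L^p}\le\frac32\|\phi\|_{L^p}\}$. For large $\om$,
\[
\int_{U_\om}F\,d\mu\ges\frac1{\sqrt{\log\om}}\exp\Big(\Phi(\om)+\frac K2\om-\mathcal S(\om)-2\varrho(\om)\sqrt{\log\om}\Big).
\]
\end{lemma}

\begin{proof}
Put $L=2\sqrt{\log\om}$ and $\xi(u)=T^{-1}\int u\,(\cL+\om)\phi\,dx$. This is a continuous complex-linear functional on $L^p$ with $\xi(\phi)=T$. Under $\mu_\om$ it has the law of $g_0$.

\smallskip
\noindent{\bf Step 1. A set of good fluctuations.}
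Let $v=\sum(\ld_n^2+\om)^{-1/2}g_ne_n$. By the choice of $\|\phi\|_{L^2}$, the variable $W=\frac\om2(M(\phi+v)-K)$ has the form in Lemma \ref{LEM:llt}, with
\[
\kappa_n=\frac\om{\ld_n^2+\om},\qquad b_n=\frac{\om\langle\phi,e_n\rangle}{\sqrt{\ld_n^2+\om}} .
\]
By \eqref{weyl} and $\ga<2$ we have $\sum\kappa_n^2\sim\om^\ga$. Also $\sum b_n^2\le\om\|\phi\|_{L^2}^2\les\om^\ga$. The lemma gives $\mu_\om(-1\le W\le0)\ges\om^{-\ga/2}$. Let $E$ be the set of $v$ such that
\[
-1\le W\le0,\qquad\|v\|_{L^p}\le\tfrac12\|\phi\|_{L^p},\qquad|\xi(v)|\le L,\qquad\Re\int\mathcal Rv\,dx\ge-\varrho L .
\]
The second condition fails with probability $O(\om^{-\ga})$, by Markov's inequality, Lemma \ref{LEM:basic}(iii) and \eqref{sizes}. The third fails with probability $\om^{-2}$. The fourth fails with probability at most $\om^{-2}$, because $\Re\int\mathcal Rv$ is a centered Gaussian variable of variance at most $\varrho^2$. Hence
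\begin{equation}\label{muE}
\mu_\om(E)\ges\om^{-\ga/2}\sim T^{-1}.
\end{equation}

\noindent{\bf Step 2. Shift by the profile.}
Let $\delta=2L/T$, which tends to $0$, and $U'=U_\om\cap\{|\arg\xi|\le\delta\}$. For $v\in E$ and $\om$ large, we have $\phi+v\in U'$ and $-K\le K-\frac2\om\le M(\phi+v)\le K$. By \eqref{tilt} and the Cameron--Martin formula,
\[
\int_{U'}F\,d\mu\ge e^{\Phi(\om)+\frac K2\om-1}\int_E\exp\Big(\frac\al p\|\phi+v\|_{L^p}^p-\frac12T^2-T\Re\xi(v)\Big)d\mu_\om(v).
\]
By convexity, $\frac1p\|\phi+v\|_{L^p}^p\ge\frac1p\|\phi\|_{L^p}^p+\Re\int\phi^{p-1}v$. So on $E$ the exponent in the last integral is at least $-\mathcal S+\Re\int\mathcal Rv\ge-\mathcal S-\varrho L$. With \eqref{muE} we obtain
\[
\int_{U'}F\,d\mu\ges T^{-1}e^{\Phi(\om)+\frac K2\om-\mathcal S-\varrho L}.
\]

\noindent{\bf Step 3. Rotation of the phase.}
The measure $\mu$, the function $F$ and the set $U_\om$ are invariant under $u\mapsto e^{{\rm i}t}u$. Moreover $\xi\ne0$ almost surely. Hence
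\[
\int_{U_\om}F\,d\mu=\frac\pi\delta\int_{U'}F\,d\mu=\frac{\pi T}{2L}\int_{U'}F\,d\mu,
\]
which proves the lemma.
\end{proof}

\subsubsection{Divergence of the partition function}

We apply Lemma \ref{LEM:low} in three cases.

\smallskip
\noindent{\bf Case 1: $p>p_c$.} By \eqref{theta}, $\theta\to\infty$. From \eqref{Sphi} and \eqref{res} we get $-\mathcal S\ges\theta^{p-2}\om^\ga$ and $\varrho\les\theta^{p-2}\om^{\ga/2}$. As $\Phi\ge0$, the lower bound in Lemma \ref{LEM:low} tends to infinity with $\om$. So $\cZ=\infty$.

\smallskip
From now on $p=p_c$. We have $\frac{\theta^2}2-\frac{\theta^p}p\le\frac12-\frac1p$. Therefore \eqref{action}, \eqref{Phi}, \eqref{Sphi} and $\delta_d\ge0$ give
\begin{equation}\label{lowexp}
\Phi(\om)+\frac K2\om-\mathcal S(\om)\ge(S_{\al_c}-S_\al)\om^\ga+\frac{K-K_c}2\om-C\om^{\ga(1-s)}-C .
\end{equation}

\noindent{\bf Case 2: $\al>\al_c$, or $\al=\al_c$ and $K>K_c$.} Since $\ga(1-s)<1$, the right-hand side of \eqref{lowexp} is at least $c\om$ for large $\om$. Since $\theta\sim1$ and $\ga<2$, \eqref{res} gives $\varrho\sqrt{\log\om}=o(\om)$. Again $\cZ=\infty$.

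\smallskip
\noindent{\bf Case 3: $\al=\al_c$, $K=K_c$ and $s\ge1$.} Now the right-hand side of \eqref{lowexp} is bounded below. By \eqref{theta}, $\theta=1+O(\om^{-\ga})$, so \eqref{res} gives $\varrho\les\om^{-\ga/2}$. Hence
\[
\int_{U_\om}F\,d\mu\ges(\log\om)^{-1/2}.
\]
Because $\|\phi\|_{L^p}^p\sim\om^\ga$, the sets $U_{B^n}$, $n\ge1$, are pairwise disjoint if $B$ is a large constant. Therefore $\cZ\ges\sum_nn^{-1/2}=\infty$.

\subsubsection{Very weak traps}\label{SUB:weak}

It remains to treat $0<s\le\frac23$, with any $p>2$. Let $\kappa_n=\ld_0^2/\ld_n^2$ and $W=\sum_{n=1}^N\kappa_n(\frac12|g_n|^2-1)$. Then
\[
M_N=\ld_0^{-2}\big(|g_0|^2-2+2W\big),
\]
and $V=\sum_{n=1}^N\kappa_n^2$ tends to infinity with $N$, by \eqref{weyl}. Consider the event
\[
E=\big\{\sqrt V\le|g_0|^2\le2\sqrt V,\ |M_N|\le K\big\}.
\]
Conditioning on $g_0$ and applying Lemma \ref{LEM:llt}, we get $\mu(E)\ges V^{-1/2}e^{-\sqrt V/2}$ for large $N$. Both $E$ and $\mu$ are invariant under the simultaneous change of sign of $g_1,\dots,g_N$. Averaging over this symmetry and using the convexity of $h\mapsto\exp(\frac\al p\|h\|_{L^p}^p)$, we find
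\[
\cZ_N\ge\int_E\exp\Big(\frac\al p\|\ld_0^{-1}g_0e_0\|_{L^p}^p\Big)d\mu\ges V^{-1/2}\exp\Big(cV^{p/4}-\frac12V^{1/2}\Big).
\]
This tends to infinity because $p>2$. The proof of Theorem \ref{THM:sub} is complete.\qed

\section{Harmonic and superharmonic potentials}\label{SEC:super}

In this section we prove Theorem \ref{THM:super}. As $s\ge2$, we have $p_-\le2$. By Lemma \ref{LEM:basic}(iv) we may assume $2<p<2^*$.

\subsection{Normalizability}

Let $p<2+\frac4d$, so that $\be>1$. If $s>2$, then $\Phi_N\le0$. If $s=2$, then $\Phi_N(\om)\les\om\log\om$ for large $\om$, by \eqref{weyl}. With Proposition \ref{PROP:tail}(i), the exponent in \eqref{slice} is at most $-\frac12S_\al\om^\be$ for large $\om$, and Lemma \ref{LEM:crit} applies.

Now let $s>2$, $p=2+\frac4d$ and $\al^{d/2}K\le\|Q\|_{L^2}^2$. Then $\be=1$ and $S_\al=\frac12\al^{-d/2}\|Q\|_{L^2}^2\ge\frac K2$. By \eqref{slice} and Proposition \ref{PROP:tail}(ii),
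\begin{equation}\label{superslice}
\cZ_N(k)\les\exp\Big(-\sum_{n\le N}\log\Big(1+\frac{\om_k}{\ld_n^2}\Big)+C\log^3\om_k\Big),\qquad\om_k\sim k .
\end{equation}
On $\{M_N\le K\}$, the Gagliardo--Nirenberg inequality gives
\[
\|u_N\|_{L^p}^p\les\|\nabla u_N\|_{L^2}^2\|u_N\|_{L^2}^{4/d}\les\ld_N^2 .
\]
So there is $c_1\in(0,1)$ such that $\cZ_N(k)=0$ unless $\ld_N^2>c_1\om_k$. In the latter case, the sum in \eqref{superslice} includes every $n$ with $\ld_n^2\le c_1\om_k$. For large $k$ there are at least $ck^\ga$ such indices, by \eqref{weyl}, and each contributes at least $\log2$. Hence
\[
\sup_N\cZ_N(k)\les\exp\big(-ck^\ga+C\log^3k\big).
\]
This is summable, and Lemma \ref{LEM:crit} gives normalizability, including at the threshold.

\subsection{Non-normalizability}

In the remaining cases $p\ge2+\frac4d$, and we can choose $m>0$ such that
\[
m<K\ \text{ if }s>2,\qquad\al^{d/2}m>\|Q\|_{L^2}^2\ \text{ if }p=2+\tfrac4d .
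\]
Let $\phi(x)=\sqrt m\,\|Q\|_{L^2}^{-1}\om^{d/4}Q(\sqrt\om x)$, which has mass $m$. By scaling and \eqref{poho},
\[
H(\phi):=\frac12\langle\cL\phi,\phi\rangle-\frac\al p\|\phi\|_{L^p}^p\to-\infty\qquad\text{as }\om\to\infty .
\]
By Lemma \ref{LEM:basic}(i), there is $\eta>0$ such that $E_0=\{v:|M(v)+m|\le K-\eta\}$ has positive $\mu$-measure. The variance of $\Re\int\phi v$ is $\langle\phi,\cL^{-1}\phi\rangle$. It tends to $0$, because $\phi\rightharpoonup0$ in $L^2$ and $\cL^{-1}$ is compact. So for large $\om$ the set $E=E_0\cap\{2|\Re\int\phi v|\le\eta\}$ has measure at least $\frac12\mu(E_0)$.

Since $M(\phi+v)=M(v)+m+2\Re\int\phi v$, we have $|M(\phi+v)|\le K$ on $E$. The Cameron--Martin formula and convexity give
\[
\cZ\ge e^{-H(\phi)}\int_E\exp\Big(\Re\int(\al\phi^{p-1}-\cL\phi)v\,dx\Big)d\mu(v)\ge e^{-H(\phi)}\mu(E).
\]
The last step uses the invariance of $E$ under $v\mapsto-v$. Letting $\om\to\infty$ gives $\cZ=\infty$. By Lemma \ref{LEM:basic}(ii), this completes the proof of Theorem \ref{THM:super}.\qed

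\appendix

\section{Reminder on Bessel functions}

We denote by $\BI_\nu$ and $\BK_\nu$ the modified Bessel functions. The formulas quoted here can be found in \cite{GR}. For $\nu>-\frac12$,
\begin{equation}\label{A1}
(\BI_\nu\BK_\nu)(z)=\frac1{2z}+O(z^{-3})\ \text{ as }z\to\infty,\qquad
(\BI_\nu\BK_\nu)(z)\sim\begin{cases}1&\text{if }\nu>0\\ \log\frac1z&\text{if }\nu=0\\ z^{2\nu}&\text{if }\nu<0\end{cases}\ \text{ as }z\to0 .
\end{equation}
For $\nu\ge0$,
\begin{equation}\label{A2}
e^{-z}\BI_\nu(z)=\frac{1+O(z^{-1})}{\sqrt{2\pi z}}\ \text{ as }z\to\infty,\qquad\int_0^\infty\Big(e^{-z}\BI_\nu(z)-\frac1{\sqrt{2\pi z}}\Big)dz=-\nu .
\end{equation}
To evaluate this integral, insert a factor $e^{-(y-1)z}$, use the Laplace transform \cite[6.611]{GR}
\[
\int_0^\infty e^{-yz}\BI_\nu(z)\,dz=\frac{(y+\sqrt{y^2-1})^{-\nu}}{\sqrt{y^2-1}},\qquad y>1,
\]
and let $y\downarrow1$.

For $\nu>-\frac12$ and $\max(0,-\nu)<\Re b<\frac12$, \cite[6.576.5]{GR} and Gauss's summation formula give
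\begin{equation}\label{A3}
\int_0^\infty z^{2b-1}(\BI_\nu\BK_\nu)(z)\,dz=\frac{\Gamma(b)\Gamma(\frac12-b)\Gamma(b+\nu)}{4\sqrt\pi\,\Gamma(1-b+\nu)} .
\end{equation}
The left-hand side equals
\[
\int_0^\infty z^{2b-1}\Big((\BI_\nu\BK_\nu)(z)-\frac{\ind_{\{z>1\}}}{2z}\Big)dz+\frac1{2(1-2b)} .
\]
By \eqref{A1}, this expression is meromorphic in $\max(0,-\nu)<\Re b<\frac32$. For $b>\frac12$ its last term equals $-\frac12\int_0^1z^{2b-2}dz$. Analytic continuation of \eqref{A3} therefore gives
\begin{equation}\label{A4}
\int_0^\infty z^{2b-1}\Big((\BI_\nu\BK_\nu)(z)-\frac1{2z}\Big)dz=\frac{\Gamma(b)\Gamma(\frac12-b)\Gamma(b+\nu)}{4\sqrt\pi\,\Gamma(1-b+\nu)},\qquad\frac12<b<\frac32 .
\end{equation}

\begin{thebibliography}{99}

\bibitem{Bo} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{BTT} N.~Burq, L.~Thomann, N.~Tzvetkov, \emph{Long time dynamics for the one dimensional non linear Schr\"odinger equation}, Ann. Inst. Fourier 63 (2013), 2137--2198.

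\bibitem{De} Y.~Deng, \emph{Two-dimensional nonlinear Schr\"odinger equation with random radial data}, Anal. PDE 5 (2012), 913--960.

\bibitem{DR} V.~D.~Dinh, N.~Rougerie, \emph{Invariant Gibbs measures for 1D NLS in a trap}, arXiv:2301.02544.

\bibitem{DRTW} V.~D.~Dinh, N.~Rougerie, L.~Tolomeo, Y.~Wang, \emph{Statistical mechanics of the radial focusing nonlinear Schr\"odinger equation in general traps}, arXiv:2312.06232.

\bibitem{GR} I.~S.~Gradshteyn, I.~M.~Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{GW} D.~Greco, Y.~Wang, \emph{Phase transition for weakly interacting focusing Gibbs measures with harmonic potential}, arXiv:2607.11608.

\bibitem{Kw} M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LRS} J.~Lebowitz, H.~Rose, E.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Stat. Phys. 50 (1988), 657--687.

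\bibitem{Le} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{Li} M.~A.~Lifshits, \emph{Tail probabilities of Gaussian suprema and Laplace transform}, Ann. Inst. H. Poincar\'e Probab. Statist. 30 (1994), 163--179.

\bibitem{OOT1} T.~Oh, M.~Okamoto, L.~Tolomeo, \emph{Focusing $\Phi^4_3$-model with a Hartree-type nonlinearity}, arXiv:2009.03251.

\bibitem{OOT2} T.~Oh, M.~Okamoto, L.~Tolomeo, \emph{Stochastic quantization of the $\Phi^3_3$-model}, arXiv:2108.06777.

\bibitem{OST} T.~Oh, P.~Sosoe, L.~Tolomeo, \emph{Optimal integrability threshold for Gibbs measures associated with focusing NLS on the torus}, Invent. Math. 227 (2022), 1323--1429.

\bibitem{RSTW} T.~Robert, K.~Seong, L.~Tolomeo, Y.~Wang, \emph{Focusing Gibbs measures with harmonic potential}, arXiv:2212.11386.

\bibitem{Si} B.~Simon, \emph{Functional Integration and Quantum Physics}, 2nd ed., AMS Chelsea, 2005.

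\bibitem{Ta} M.~Talagrand, \emph{Small tails for the supremum of a Gaussian process}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 307--315.

\bibitem{Tr} J.~A.~Tropp, \emph{Second-order matrix concentration inequalities}, Appl. Comput. Harmon. Anal. 44 (2018), 700--736.

\bibitem{Vo} A.~Voros, \emph{Exact sum rules for spectral zeta functions of homogeneous 1D quantum oscillators, revisited}, arXiv:2206.14482.

\bibitem{Wa} J.~Watkins, \emph{Spectral zeta functions of a 1D Schr\"odinger problem}, arXiv:1110.2004.

\bibitem{We} M.~I.~Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{Xi} T.~Xian, \emph{Optimal mass normalizability for Gibbs measure associated with NLS on the 2D disc}, arXiv:2204.09561.

\bibitem{ZZZ} C.~Zhang, L.~Zhao, Y.~Zong, \emph{Thermodynamic analyticity, Gevrey singularities, and soliton condensation for the focusing quintic NLS Gibbs ensemble}, arXiv:2612.01139.

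\end{thebibliography}

\end{document}
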